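\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Optimal broadband asymmetric transmission through a finite non-Hermitian scattering center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely a non-Hermitian scattering center of $N$ sites, placed between two tight-binding waveguides, can approach a perfect diode over an arbitrary energy window inside the band. The least possible error is of order $e^{-\Lambda N}$ for passive centers and of order $e^{-2\Lambda N}$ when gain is allowed, where $\Lambda$ is an explicit function of the window. For even $N$ the upper and lower bounds differ by at most a factor of 2 and 5, respectively. Among centers that block backward transmission at every energy, the optimum is found exactly, and the optimal passive center needs only one loss channel. We also show that a passive center can be a perfect diode at any $m\geq2$ prescribed energies with $m+2$ sites, and with no fewer. The flux-threaded triangular ring of Li, Zhang, Zhang, and Song is the case $m=1$ of this construction.
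\end{abstract}

\maketitle

\section{Introduction}

A perfect quantum diode transmits a particle arriving from one side, absorbs a particle arriving from the other, and reflects neither. Li, Zhang, Zhang, and Song \cite{Li} showed that a triangular ring with an Aharonov-Bohm flux and one lossy site performs this task in a tight-binding waveguide, at a single energy. Related schemes have been developed for photonic lattices and resonator arrays \cite{Longhi,Xu,JinPRL}, and the symmetries that forbid asymmetric transmission have been classified \cite{Rusch,JinCPL}. Since a wave packet contains a range of energies, attention has also turned to bandwidth. Balancing a coherent and a dissipative coupling removes backward transmission at all frequencies, but removes reflection at only one \cite{MC}. A non-Hermitian interferometer can be reflectionless at all momenta, but it amplifies the transmitted wave \cite{LiJin}. Ruschhaupt \textit{et al.} \cite{Rusch} designed nonlocal diode potentials for one momentum and noted that further momenta can be treated by enlarging the ansatz. For dispersionless ports, the bandwidth can be increased by loss engineering \cite{Huang} or filter synthesis \cite{Naaman}, and bounds are known in terms of the modulation frequency \cite{Kord}. To our knowledge, the best performance available with a given number of sites in a lattice waveguide has not been determined.

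Here we solve this problem up to a constant factor, with no restriction on the geometry of the center or the size of its matrix elements. The answer involves Zolotarev's extremal rational functions \cite{Akh,BT}. These are known to give optimal one-port absorbing layers in numerical analysis \cite{Asv,DGK}, where passivity is not imposed, and they were recently applied to the modeling of noise spectra by damped modes \cite{Xiang}. The new ingredients are two lower bounds for arbitrary two-port centers and a passive construction that meets the first of them. Together they show that gain exactly doubles the exponent of the error. We also find the smallest center that is a perfect diode at any given finite set of energies.

The plan of the paper is as follows. Section \ref{formalism} sets up the scattering problem and states the results. Section \ref{limits} derives the lower bounds, and Section \ref{broadband} constructs the broadband diodes. Section \ref{perfect} treats prescribed energies and their relation to spectral singularities. Section \ref{summary} contains a summary and discussion.

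\section{General formalism}
\label{formalism}

In this section we express the scattering matrix through an effective two-site Hamiltonian and define the error of a diode. We take the hopping of the leads as the unit of energy and consider
\begin{equation}
H=H_{c}-\sum_{\alpha=\mathrm{L,R}}\sum_{j\geq0}\left(|\alpha,j+1\rangle\langle\alpha,j|+\mathrm{H.c.}\right).
\end{equation}
Here $H_c$ is an arbitrary complex $N\times N$ matrix. The ports $|\mathrm{L}\rangle=|\mathrm{L},0\rangle$ and $|\mathrm{R}\rangle=|\mathrm{R},0\rangle$ are two distinct sites of the center, so the ring of Ref.~\cite{Li} has $N=3$. For a matrix $X$ we write $\mathrm{Im}X=(X-X^\dagger)/2i$. The center is \emph{passive} if $\Gamma=-\mathrm{Im}H_c\geq0$. It has \emph{one loss channel} if, in addition, $\Gamma$ has rank one.

Let $W=(|\mathrm{L}\rangle,|\mathrm{R}\rangle)$ and $Q=1-WW^\dagger$, and let $A=QH_cQ$ act on the $N-2$ inner sites. Eliminating these sites gives the $2\times2$ matrix
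\begin{equation}
h(E)=W^\dagger H_cW+W^\dagger H_cQ(E-A)^{-1}QH_cW. \label{h}
\end{equation}
Put $z=e^{ik}$ with $0<k<\pi$, so that $E=-z-1/z$. In the two leads the wave function is $\psi_j=z^{-j}a+z^jSa$, where $a\in\mathbb{C}^2$. The equation at the ports, $(h-E)\psi_0=\psi_1$, yields
\begin{equation}
S=\begin{pmatrix}r_{\mathrm L}&t_{\mathrm R}\\ t_{\mathrm L}&r_{\mathrm R}\end{pmatrix}=-z(z+h)(1+zh)^{-1}. \label{S}
\end{equation}
We regard $S$ as a rational function of $z$, with removable singularities filled in.

As in Ref.~\cite{Li}, a perfect diode has $r_{\mathrm L}=r_{\mathrm R}=t_{\mathrm L}=0$ and $|t_{\mathrm R}|=1$. Since $1+S=(1-z^2)(1+zh)^{-1}$, this holds at $k$ if and only if $h$ is finite there and
\begin{equation}
h_{11}=h_{22}=-z,\quad h_{21}=0,\quad |h_{12}|=2\sin k. \label{diode}
\end{equation}
We call a center \emph{one-way} if $t_{\mathrm L}=0$ for all $k$, which is equivalent to $h_{21}\equiv0$.

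With $Y=W+(E-A)^{-1}QH_cW$ we have $Y^\dagger(H_c-E)Y=h-E$, and therefore
\begin{equation}
\mathrm{Im}\,h=-Y^\dagger(\Gamma+Q\,\mathrm{Im}E)Y. \label{Imh}
\end{equation}
Thus a passive center has $\mathrm{Im}\,h\leq0$ for $\mathrm{Im}E\geq0$. For real $k$,
\begin{multline}
(1+zh)^\dagger(1+zh)-(z+h)^\dagger(z+h)\\=-4\sin k\;\mathrm{Im}\,h, \label{flux}
\end{multline}
so a passive center also satisfies $S^\dagger S\leq1$.

Now fix a window $I=[k_-,k_+]$ with $0<k_-<k_+<\pi$, and define the error
\begin{equation}
\delta=\max_{k\in I}\max\left\{\big|1-|t_{\mathrm R}|\big|+|t_{\mathrm L}|,\;|r_{\mathrm L}|^2,\;|r_{\mathrm R}|^2\right\}. \label{delta}
\end{equation}
For a passive center, the first entry is the amount by which the contrast $|t_{\mathrm R}|-|t_{\mathrm L}|$ falls short of one. Let $\delta_N^{\rm pas}$ be the infimum of $\delta$ over passive $N$-site centers, and $\delta_N^{\rm all}$ the infimum over all $N$-site centers.

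The window enters through a single number. Let $\mathsf K$ be the complete elliptic integral of the first kind and $\mu(r)=\frac{\pi}{2}\mathsf K(\sqrt{1-r^2})/\mathsf K(r)$. This decreasing function is the Gr\"otzsch modulus: the unit disk slit along $[0,r]$ is conformally equivalent to an annulus with ratio of radii $e^{\mu(r)}$. We define $\Lambda$ and $\rho_\nu\in(0,1)$ by
\begin{equation}
\Lambda=\mu\!\left(\frac{\sin\frac{k_+-k_-}{2}}{\sin\frac{k_++k_-}{2}}\right),\qquad \mu(\rho_\nu^2)=2\nu\Lambda. \label{rho}
\end{equation}
The standard relations $\ln(1/r)<\mu(r)<\ln(4/r)$ and $\mu(r)=2\mu(2\sqrt r/(1+r))$ give
\begin{equation}
e^{-\nu\Lambda}<\rho_\nu<2e^{-\nu\Lambda},\qquad \rho_\nu^2=\frac{2\rho_{2\nu}}{1+\rho_{2\nu}^2}. \label{Landen}
\end{equation}

Our main result is the following. \emph{For every window and every $N\geq2$, with $n=\lfloor N/2\rfloor$,}
\begin{align}
\rho_N&\leq\delta_N^{\rm pas}\leq\rho_n^2, \label{mainpas}\\
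\tfrac15\rho_{N-1}^2&\leq\delta_N^{\rm all}\leq\rho_{2n-1}^2. \label{mainall}
\end{align}
\emph{The right-hand sides are the exact minima of $\delta$ among passive one-way centers and among all one-way centers, respectively.} For even $N$, Eq.~(\ref{Landen}) shows that the two sides of Eq.~(\ref{mainpas}) differ by less than a factor of 2.

The second result concerns exact operation. \emph{For any $m\geq1$ distinct wave numbers in $(0,\pi)$, the least number of sites of a center that is a perfect diode at all of them is}
\begin{equation}
N_{\min}=\begin{cases}
\min(m+2,\,2m)&\text{(passive)},\\
2m&\text{(passive, one-way)},\\
2\lfloor m/2\rfloor+2&\text{(unrestricted)}.
\end{cases} \label{Nmin}
\end{equation}
\emph{One loss channel suffices in both passive cases.}

\section{Limits of asymmetric transmission}
\label{limits}

In this section we prove all the lower bounds. We use the variable $s=\tan(k/2)$, so that $z=(1+is)/(1-is)$ and $z\to1/z$ corresponds to $s\to-s$. The window becomes $[s_-,s_+]$.

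We need Zolotarev's theorem \cite{Akh,BT,Wach}. It states that every complex rational function $F(s)$ of degree at most $\nu$ obeys
\begin{equation}
\frac{\max_{[s_-,s_+]}|F|}{\min_{[-s_+,-s_-]}|F|}\geq\rho_\nu^2, \label{Zol}
\end{equation}
and that equality holds for $F=\prod_{j=1}^\nu(s_j-s)/(s_j+s)$ with
\begin{equation}
s_j=s_+\,\mathrm{dn}\!\left(\frac{2j-1}{2\nu}\mathsf K(\kappa),\kappa\right),\quad \kappa^2=1-\frac{s_-^2}{s_+^2}. \label{nodes}
\end{equation}
The form of $\rho_\nu$ given in Ref.~\cite{BT} agrees with Eq.~(\ref{rho}) because $\Lambda\,\mu(s_-/s_+)=\pi^2/2$.

We begin with a counting argument, which will be used twice. Let $g(E)=g_\infty+C_1(E-A_1)^{-1}C_2$ be a $d\times d$ matrix, with $A_1$ of size $l\times l$, and put
\begin{equation}
F(z)=\frac{\det(z+g)}{\det(1+zg)},\qquad E=-z-1/z.
\end{equation}
We claim that $F$ has at most $\nu$ zeros in $\mathrm{Im}\,z>0$ and that
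\begin{equation}
\max_{k\in I}|F|\geq\rho_\nu,\quad
\nu=\begin{cases}2l+d&\text{in general},\\ l+d&\text{for passive }g.\end{cases} \label{count}
\end{equation}
Here $g$ is called passive if it is analytic, with $\mathrm{Im}\,g\leq0$, for $\mathrm{Im}E>0$.

Any minor of $g$, multiplied by $\det(E-A_1)$, is a polynomial in $E$ of degree at most $l$, by the Schur determinant formula. Hence $F$ has degree at most $2l+d$ in $z$, which gives the general count. Moreover $F(z)F(1/z)=1$. Consequently the poles of $F$ in the upper half plane are as numerous as its zeros in the lower one. Denote the numbers of zeros in the two half planes by $Z_\pm$.

For passive $g$, first replace $g(E)$ by $g(E+i\eta)-i\eta$ with $\eta>0$. The new matrix is finite, with negative definite imaginary part, on the whole real $E$ axis including infinity. The same is true along the straight homotopy from it to the constant matrix $-i$. Throughout this homotopy $F$ is finite and nonzero on the extended real $z$ axis. Its winding number therefore equals that of $[(z-i)/(1-iz)]^d$, which is $d$. The argument principle gives
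\begin{equation}
Z_+-Z_-=d,\qquad Z_++Z_-\leq2l+d,
\end{equation}
so $Z_+\leq l+d$. Zeros in the open half plane persist under a small perturbation, so this bound also holds at $\eta=0$.

Finally, $F(z)F(1/z)=1$ implies $F=\pm\prod_\zeta(z-\zeta)/(1-\zeta z)$, where $\zeta$ runs over the zeros and $\zeta=\infty$ contributes $1/z$. For $z=e^{ik}$ a factor has modulus $|z-\zeta|/|z-\zeta^*|$, which is at least one unless $\mathrm{Im}\,\zeta>0$. Thus $|F|\geq|F_+|$ on $I$, where $F_+$ contains only the factors with $\mathrm{Im}\,\zeta>0$. This function has degree at most $\nu$ and satisfies $F_+(-s)=1/F_+(s)$. Equation (\ref{Zol}) then gives $\max_I|F_+|^2\geq\rho_\nu^2$, which proves Eq.~(\ref{count}).

Consider first an arbitrary passive center. Let $1\geq\sigma_1\geq\sigma_2$ be the singular values of $S$. Since $|\det S|\leq|r_{\mathrm L}r_{\mathrm R}|+|t_{\mathrm L}t_{\mathrm R}|$, we have
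\begin{equation}
(\sigma_1-\sigma_2)^2=\mathrm{tr}\,S^\dagger S-2|\det S|\geq(|t_{\mathrm R}|-|t_{\mathrm L}|)^2.
\end{equation}
It follows that
\begin{equation}
1-|t_{\mathrm R}|+|t_{\mathrm L}|\geq1-\sigma_1+\sigma_2\geq|\det S|. \label{contrast}
\end{equation}
Taking $g=h$, $d=2$, and $l=N-2$ in Eq.~(\ref{count}) gives $\max_I|\det S|\geq\rho_N$. This proves the lower bound in Eq.~(\ref{mainpas}). Note that it limits the contrast alone, whatever the reflection may be.

Consider next a one-way center. Let $\mathcal K$ be the $A$-invariant space spanned by the vectors $A^jQH_c|\mathrm L\rangle$, $j\geq0$. Expanding $h_{21}\equiv0$ in powers of $1/E$ shows that $\langle\mathrm R|H_cQ$ annihilates $\mathcal K$. Hence $h_{11}$ can be computed with $A$ restricted to $\mathcal K$, and $h_{22}$ with $A$ acting on the quotient by $\mathcal K$. The two dimensions add up to $N-2$, so one of them is at most $n-1$. The corresponding reflection amplitude is $-z(z+h_{ii})/(1+zh_{ii})$, and Eq.~(\ref{count}) applies to it with $d=1$ and $l\leq n-1$.

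We conclude that a one-way center has $\delta\geq\rho_{2n-1}^2$ and is perfect at no more than $2n-1$ wave numbers. If it is passive, then $\delta\geq\rho_n^2$ and there are at most $n$ such wave numbers. If a center is not one-way, then $h_{21}\det(E-A)$ is a nonzero polynomial of degree at most $N-2$, and Eq.~(\ref{diode}) can hold at no more than $N-2$ wave numbers. These three counts give all the lower bounds in Eq.~(\ref{Nmin}).

It remains to treat centers that have both gain and backward transmission. For these the determinant alone does not give the correct exponent. Instead we construct a combination of amplitudes that is close to one for a good diode, but whose continuation outside the band can never be positive.

Put $q=\det(E-A)$ and $p_{ij}=qh_{ij}$, and let
\begin{equation}
u_\pm=q\pm q\det h,\qquad\tau_\pm=p_{11}\pm p_{22}.
\end{equation}
All of these are polynomials in $E$ of degree at most $N-2$. Define also
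\begin{gather}
\alpha=\tau_+-\tfrac12Eu_+,\qquad\beta=u_+-\tfrac12E\tau_+,\\
y=1-\tfrac14E^2,\notag
\end{gather}
so that $y=\sin^2k$ in the band. With $D=\alpha-iu_-\sin k$, Eq.~(\ref{S}) reads
\begin{equation}
S=-\frac zD\begin{pmatrix}\beta-i\tau_-\sin k&-2ip_{12}\sin k\\-2ip_{21}\sin k&\beta+i\tau_-\sin k\end{pmatrix}, \label{Spoly}
\end{equation}
and $\det S=z^2(\alpha+iu_-\sin k)/D$. The relation $p_{11}p_{22}-p_{12}p_{21}=q^2\det h$ gives the polynomial identity
\begin{equation}
\alpha^2-\beta^2=y\left(\tau_-^2-u_-^2+4p_{12}p_{21}\right). \label{identity}
\end{equation}

For a constant $\lambda>0$, consider
\begin{equation}
\Phi=\frac{1+|\det S|^2+2\,\mathrm{Re}(r_{\mathrm L}r_{\mathrm R}^*)-|t_{\mathrm L}|^2/\lambda}{|t_{\mathrm R}|^2}-\lambda. \label{Phi}
\end{equation}
On substituting Eq.~(\ref{Spoly}), all terms odd in $\sin k$ cancel. We find $\Phi=U/(2y|p_{12}|^2)$, where
\begin{multline}
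U=|\alpha|^2+|\beta|^2\\+y\left(|u_-|^2-|\tau_-|^2-2\lambda|p_{12}|^2-2|p_{21}|^2/\lambda\right).
\end{multline}
For real $E$, the numerator and denominator are real polynomials. Thus $\Phi$ extends to a rational function of $E$ of degree at most $2N-2$. For real $|E|\geq2$ we have $y\leq0$, and Eq.~(\ref{identity}) gives
\begin{equation}
|y||u_-|^2\leq|\alpha|^2+|\beta|^2+|y|\left(|\tau_-|^2+4|p_{12}p_{21}|\right).
\end{equation}
Since $4|p_{12}p_{21}|\leq2\lambda|p_{12}|^2+2|p_{21}|^2/\lambda$, we obtain $U\geq0$ there. Hence, on the Riemann sphere,
\begin{equation}
\Phi(E)\in[-\infty,0]\quad\text{for real }|E|\geq2. \label{outside}
\end{equation}

We may assume that the error is below $1/5$, since otherwise there is nothing to prove. In this paragraph and the next, let $\delta\in(0,1/5)$ be any upper bound for it, and take $\lambda=\delta$. In the window $|\det S|\leq\delta+\delta(1+\delta)\leq2.2\,\delta$, so $|\det S|^2\leq\delta$. The numerator in Eq.~(\ref{Phi}) then lies in $[1-3\delta,1+3\delta]$, and
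\begin{align}
\Phi&\geq(1-3\delta)(1-2\delta)-\delta\geq(1-5\delta)^2,\notag\\
\Phi&\leq(1+3\delta)/(1-\delta)^2\leq(1+5\delta)^2. \label{inside}
\end{align}

We compare Eqs.~(\ref{outside}) and (\ref{inside}) by a capacity argument of the kind used by Gonchar \cite{Gonchar}. Let $\mathcal R(r)$ be the $x$ sphere slit along $[-\infty,0]$ and $[(1-r)^2,(1+r)^2]$. The map $x\mapsto(1+r-\sqrt x)/(1+r+\sqrt x)$ sends it to the unit disk slit along $[0,r]$. The least Dirichlet integral of a function equal to 0 on one slit and 1 on the other is therefore $2\pi/\mu(r)$. Under $x=s^2=(2+E)/(2-E)$, the $E$ sphere slit along $|E|\geq2$ and along the window becomes a dilate of such a domain, with modulus $\Lambda$. Let $\varphi$ be the minimizing function for $\mathcal R(5\delta)$. Then $\varphi\circ\Phi$ is admissible on the $E$ sphere, and its Dirichlet integral is $\deg\Phi$ times that of $\varphi$. Hence
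\begin{equation}
\frac{2\pi}{\Lambda}\leq(2N-2)\frac{2\pi}{\mu(5\delta)}.
\end{equation}
By Eq.~(\ref{rho}) this says $\mu(5\delta)\leq\mu(\rho_{N-1}^2)$, or $5\delta\geq\rho_{N-1}^2$. This proves the lower bound in Eq.~(\ref{mainall}).

\section{Broadband unidirectionality}
\label{broadband}

We now construct the optimal one-way centers. For arbitrary $k_1,\dots,k_m\in(0,\pi)$, put $z_j=e^{ik_j}$, $s_j=\tan(k_j/2)$, and
\begin{equation}
B=\prod_{j=1}^m\frac{z-z_j}{1-zz_j}=\prod_{j=1}^m\frac{s_j-s}{s_j+s}.
\end{equation}
We will realize, for all $k\in(0,\pi)$, the amplitudes
\begin{equation}
t_{\mathrm L}=0,\quad|r_{\mathrm L}|=|r_{\mathrm R}|=|B|,\quad|t_{\mathrm R}|=1-B^2, \label{amps}
\end{equation}
with $2n$ sites, in two cases:
\begin{itemize}
\item[(a)] $m=n$, by a passive center with one loss channel;
\item[(b)] $m=2n-1$, by a center in which gain is allowed.
\end{itemize}
Such a center is a perfect diode at every $k_j$. With the nodes of Eq.~(\ref{nodes}) for $\nu=m$, it has $\delta=\rho_m^2$. This gives the upper bounds in Eqs.~(\ref{mainpas}) and (\ref{mainall}), and it attains the one-way lower bounds of Section \ref{limits}.

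The first step is to choose the reflection amplitude, which we write as $-zf(z)$. The function $B$ is a Blaschke product for the upper half $z$ plane. As $z$ runs along the real axis from $-1$ to $1$, we have $|B|=1$, and the phase of $B$ increases from $-m\pi$ to $0$. Thus $\mathrm{Im}B$ changes sign at $m-1$ points $\zeta_1,\dots,\zeta_{m-1}\in(-1,1)$. These points correspond to energies outside the band, and the sign changes are incompatible with passivity. They can be removed by a factor of unit modulus in the band. We take
\begin{equation}
f=B\prod_{l=1}^{m-1}\frac{z-\zeta_l}{1-\zeta_lz}\ \text{ in case (a)},\qquad f=B\ \text{ in case (b)}.
\end{equation}
In case (a) the extra factor is real on $[-1,1]$, equals one at $z=1$, and changes sign together with $\mathrm{Im}B$. Hence $\mathrm{Im}f\leq0$ on $[-1,1]$.

In both cases $f$ has degree $2n-1$ and satisfies $f(z)f(1/z)=1$ and $f(\pm1)=\pm1$. On the upper unit semicircle $|f|=|B|$. On the closed upper half disk, which corresponds to $\mathrm{Im}E\geq0$, we have $|f|\leq1$. Finally, $\mathrm{Re}(zf'/f)\geq0$ at $z=\pm1$, because there $B$ contributes an imaginary number and each extra factor a positive one.

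Define
\begin{equation}
g=\frac{f-z}{1-zf},\qquad\mathcal G=\frac1{E-g}=-z\,\frac{1-zf}{1-z^3f},
\end{equation}
so that $f=(z+g)/(1+zg)$. Both $g$ and $\mathcal G$ are invariant under $z\to1/z$ and are therefore rational functions of $E$. After the denominator of $f$ is cleared, $1-z^3f$ becomes a polynomial of degree $2n+2$. Its only zeros shared with the numerator of $\mathcal G$ are $z=\pm1$, and these are simple because $3+zf'/f\neq0$ there. Elsewhere on the closed upper half disk $|z^3f|<1$. It follows that $\mathcal G(E)$ has a monic denominator $\Pi(E)$ of degree $n$, with all zeros in $\mathrm{Im}E<0$. Also $\mathcal G\sim1/E$ at infinity.

On the real axis, $-|\Pi|^2\,\mathrm{Im}\,\mathcal G$ is thus a real polynomial of degree at most $2n-2$. We factor it as
\begin{equation}
-\mathrm{Im}\,\mathcal G=w_1^*w_2/|\Pi|^2,\qquad\deg w_{1,2}\leq n-1. \label{factor}
\end{equation}
In case (a) we can take $w_1=w_2$, because $\mathrm{Im}\,\mathcal G=|\mathcal G|^2\,\mathrm{Im}\,g$ is nonpositive on the whole real axis. Inside the band this follows from $|f|\leq1$ and Eq.~(\ref{flux}). Outside the band it follows from $\mathrm{Im}f=(1-z^2)\,\mathrm{Im}\,g/|1+zg|^2$ for $-1<z<1$.

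The second step is to realize $\mathcal G$ with one damped mode, in the spirit of Darlington's synthesis \cite{Darlington}. We use the standard polynomial model of a dissipative operator. On the space of polynomials of degree below $n$, define
\begin{gather}
\langle P_1|P_2\rangle=\frac1\pi\int_{-\infty}^{\infty}\frac{P_1^*P_2}{|\Pi|^2}\,dx,\\
(KP)(x)=xP(x)-\langle v|P\rangle\,\Pi(x),
\end{gather}
where $\langle v|P\rangle$ is the coefficient of $x^{n-1}$ in $P$. Closing the contour in the upper half plane shows that the principal value of $\int P/\Pi\,dx$ is $-i\pi\langle v|P\rangle$. This gives
\begin{equation}
K-K^\dagger=-2i|v\rangle\langle v|. \label{rankone}
\end{equation}
The resolvent $R=(E-K)^{-1}$ acts as
\begin{equation}
(RP)(x)=\frac{P(x)-P(E)\Pi(x)/\Pi(E)}{E-x}. \label{res}
\end{equation}
For $\mathrm{Im}E>0$, the second term contributes nothing to $\langle w_1|R|w_2\rangle$, since all poles of the integrand lie in the upper half plane. By Eq.~(\ref{factor}), the first term is the dispersion integral for $\mathcal G$. Therefore
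\begin{equation}
\langle w_1|R|w_2\rangle=\mathcal G,\qquad\langle w_1|w_2\rangle=1,
\end{equation}
where the second equality follows by letting $E\to\infty$.

Equation (\ref{res}) also gives $\langle v|R|P\rangle=P(E)/\Pi(E)$. For real $E$, Eq.~(\ref{rankone}) shows that $R|v\rangle\langle v|R^\dagger$ and $R^\dagger|v\rangle\langle v|R$ both equal $-\mathrm{Im}R$. Hence
\begin{equation}
|\langle P|R|v\rangle|=|\langle v|R|P\rangle|=|P(E)/\Pi(E)|. \label{moduli}
\end{equation}

The third step is to connect two copies in cascade \cite{Gardiner,Carmichael,MC}. Since $\langle w_1|w_2\rangle=1$, there is an invertible map $X$ from the polynomial space to $\mathbb C^n$ with $X|w_2\rangle=|1\rangle$ and $\langle1|X=\langle w_1|$. In case (a) we choose $X$ unitary. We set
\begin{equation}
H_c=(X\oplus X)\begin{pmatrix}K&-2i|v\rangle\langle v|\\0&K\end{pmatrix}(X\oplus X)^{-1},
\end{equation}
and take site $|1\rangle$ of the first and second copy as $|\mathrm L\rangle$ and $|\mathrm R\rangle$.

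In case (a), $\Gamma=|V\rangle\langle V|$ with $|V\rangle=X|v\rangle\oplus X|v\rangle$, so the center is passive with one loss channel. In an orthonormal basis containing the direction of $|V\rangle$, it is a network with Hermitian complex hoppings and a single lossy site. A lead may couple to several sites of that basis.

To find the amplitudes, we use
\begin{equation}
(E-h)^{-1}=W^\dagger(E-H_c)^{-1}W=\begin{pmatrix}\mathcal G&\mathcal G_{12}\\0&\mathcal G\end{pmatrix},
\end{equation}
where $\mathcal G_{12}=-2i\langle w_1|R|v\rangle\langle v|R|w_2\rangle$. Equations (\ref{factor}) and (\ref{moduli}) give $|\mathcal G_{12}|=2|\mathrm{Im}\,\mathcal G|$ for real $E$. Thus $h_{11}=h_{22}=g$, $h_{21}=0$, and $|h_{12}|=2|\mathrm{Im}\,g|$. From Eqs.~(\ref{S}) and (\ref{flux}) we obtain $t_{\mathrm L}=0$, $r_{\mathrm L}=r_{\mathrm R}=-zf$, and
\begin{equation}
|t_{\mathrm R}|=\frac{4\sin k\,|\mathrm{Im}\,g|}{|1+zg|^2}=1-|f|^2.
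\end{equation}
This is Eq.~(\ref{amps}), and the proof of the main result is complete.

As an illustration, take case (a) with $m=2$, $k_2=\pi-k_1$, and $\sigma=\sin k_1$. Then $f=zB$ and $g=2/(E+2i\sigma)$. The center can be drawn as a rhombus with one diagonal,
\begin{multline}
H_c=\big[-(|\mathrm L\rangle+|\mathrm R\rangle)\langle a|-(|\mathrm L\rangle-|\mathrm R\rangle)\langle b|\\+2i\sigma|a\rangle\langle b|+\mathrm{H.c.}\big]-4i\sigma|a\rangle\langle a|.
\end{multline}
Each of its two triangles encloses a flux $\pi/2$, and only site $a$ is lossy. Throughout the band,
\begin{equation}
t_{\mathrm L}=0,\qquad|t_{\mathrm R}|=\frac{4\sigma\sin k}{(\sigma+\sin k)^2}.
\end{equation}
For the central half of the band, $|E|\leq1$, the optimal choice is $\sigma=(3/4)^{1/4}$. It gives $\delta=[(1-\sigma)/(1+\sigma)]^2\approx1.3\times10^{-3}$. For comparison, the ring of Ref.~\cite{Li} tuned to $E=0$ has $|t_{\mathrm L}|\approx0.42$ at the edges of this window. Here $\Lambda=\mu(1/2)\approx2.01$, so each further pair of sites reduces the passive error by a factor of about 56.

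\section{Perfect unidirectionality at prescribed energies}
\label{perfect}

Section \ref{broadband} supplies perfect diodes at $m$ given wave numbers with $2m$ sites in the passive case, and with $m+1$ sites for odd $m$ when gain is allowed. To finish the proof of Eq.~(\ref{Nmin}), we need a passive center with $m+2$ sites. We construct it from the Gram matrix of its scattering states, as in Nevanlinna-Pick interpolation \cite{BGR}.

Order the wave numbers as $k_1<\dots<k_m$ and put $E_j=-2\cos k_j$. For real phases $\theta_j$, define the Hermitian matrix
\begin{gather}
M_{ij}=C_{ij}e^{i(\theta_j-\theta_i)},\\
C_{ij}=\frac{\sqrt{\sin k_i\sin k_j}}{\sin\frac{k_i+k_j}2}=\frac{2\sqrt{s_is_j}}{s_i+s_j}.\notag
\end{gather}
By Cauchy's determinant formula all minors of $C$ are positive, so $(-1)^{i+j}(C^{-1})_{ij}>0$. For small $\varepsilon>0$, let
\begin{equation}
\gamma_i=\varepsilon\sum_j(M^{-1})_{ij},\qquad J_0^2=1+\varepsilon-\sum_j\gamma_j.
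\end{equation}
The sum of the $\gamma_j$ is real, and we take $J_0>0$. Provided that no $\gamma_i$ vanishes, a matrix $G$ is defined by
\begin{equation}
G_{ij}=\frac{M_{ij}-1}{1-z_iz_j^*}\quad(i\neq j),\qquad\sum_jG_{ij}\gamma_j=J_0^2, \label{G}
\end{equation}
where the second relation fixes the diagonal. The off-diagonal part is Hermitian.

We first choose the phases so that $G$ is positive definite. Its diagonal is real when all the quantities
\begin{equation}
\mathcal F_i=\frac1\varepsilon\,\mathrm{Im}\Big[\gamma_i^*\Big(J_0^2-\sum_{j\neq i}G_{ij}\gamma_j\Big)\Big]
\end{equation}
vanish. These are smooth in $(\theta,\varepsilon)$, including at $\varepsilon=0$, and their sum is identically zero. At $\varepsilon=0$,
\begin{equation}
\mathcal F_i=\sum_j(C^{-1})_{ij}\sin(\theta_i-\theta_j).
\end{equation}
This vanishes at $\theta_j=j\pi$, where its linearization is $\sum_j|(C^{-1})_{ij}|(d\theta_i-d\theta_j)$. The latter is the Laplacian of a complete graph with positive weights, which is invertible on vectors of zero sum. The implicit function theorem therefore gives a solution $\theta_j=j\pi+O(\varepsilon)$. For this solution $\gamma_i/\varepsilon\to\sum_j|(C^{-1})_{ij}|>0$ as $\varepsilon\to0^+$. Hence $G_{ii}\to+\infty$, while the off-diagonal entries stay bounded. We fix an $\varepsilon>0$ for which $G$ is positive definite; everything that follows is exact.

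Equation (\ref{G}) implies $\sum_jG_{ij}(1-z_iz_j^*)\gamma_j=J_0^2-1$, and so
\begin{equation}
\sum_jG_{ij}z_j^*\gamma_j=z_i^*. \label{G2}
\end{equation}
Using $E_i-E_j=(1-z_iz_j^*)(z_j-z_i^*)$, we also find, for all $i$ and $j$,
\begin{equation}
(E_i-E_j)G_{ij}=z_i^*-z_j+2i\ell_i^*\ell_j, \label{G3}
\end{equation}
where $\ell_j=\sqrt{\sin k_j}\,e^{i(k_j/2+\theta_j)}$.

Choose a basis $|\chi_j\rangle$ of the $m$-dimensional inner space with $\langle\chi_i|\chi_j\rangle=G_{ij}$. Define
\begin{gather}
|\xi_{\mathrm L}\rangle=-\sum_jz_j^*\gamma_j|\chi_j\rangle,\quad|\xi_{\mathrm R}\rangle=\frac1{J_0}\sum_j\gamma_j|\chi_j\rangle,\notag\\
A|\chi_j\rangle=E_j|\chi_j\rangle-|\xi_{\mathrm L}\rangle,
\end{gather}
and take the center
\begin{equation}
H_c=A+\big(|\xi_{\mathrm L}\rangle\langle\mathrm L|+|\xi_{\mathrm R}\rangle\langle\mathrm R|-J_0|\mathrm R\rangle\langle\mathrm L|+\mathrm{H.c.}\big).
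\end{equation}
By Eqs.~(\ref{G}) and (\ref{G2}), $\langle\xi_{\mathrm R}|\chi_j\rangle=J_0$ and $\langle\xi_{\mathrm L}|\chi_j\rangle=-z_j$. Equation (\ref{G3}) then gives $\langle\chi_i|(A-A^\dagger)|\chi_j\rangle=-2i\ell_i^*\ell_j$. The center is thus passive with one loss channel. This channel lies in the inner space, so it can be chosen as one of the inner sites.

It remains to verify Eq.~(\ref{diode}). For $|\phi\rangle=\sum_ic_i|\chi_i\rangle$,
\begin{equation}
(E_j-A)|\phi\rangle=\sum_i\Big[(E_j-E_i)c_i-z_i^*\gamma_i\sum_lc_l\Big]|\chi_i\rangle. \label{solve}
\end{equation}
If this vanishes, the $j$th component gives $\sum_lc_l=0$, and the other components then give $|\phi\rangle=0$. So $E_j-A$ is invertible. From $(E_j-A)|\chi_j\rangle=|\xi_{\mathrm L}\rangle$ we obtain
\begin{equation}
h_{11}(E_j)=-z_j,\qquad h_{21}(E_j)=-J_0+J_0=0.
\end{equation}
If instead Eq.~(\ref{solve}) is set equal to $|\xi_{\mathrm R}\rangle$, its $j$th component gives $\sum_lc_l=-z_j/J_0$. Hence $h_{22}(E_j)=\langle\xi_{\mathrm R}|\phi\rangle=-z_j$. Finally, $\mathrm{Im}\,h(E_j)$ has rank at most one by Eq.~(\ref{Imh}). Its determinant is $\sin^2k_j-|h_{12}|^2/4$, so $|h_{12}(E_j)|=2\sin k_j$. This completes the proof of Eq.~(\ref{Nmin}).

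For $m=1$ any $\varepsilon>0$ is allowed. The choice $\varepsilon=1$ gives three hoppings of unit modulus, the on-site potential $-e^{ik_1}$, and the flux $\pi-k_1$. These are exactly the parameters of Ref.~\cite{Li}.

The connection with spectral singularities \cite{Ali} observed in Ref.~\cite{Li} carries over to all of these centers. By Eq.~(\ref{S}), the scattering matrix of $H^\dagger$ is $(S^\dagger)^{-1}$. As noted in Ref.~\cite{Rusch}, it diverges where $\det S=0$, so each $E_j$ is a spectral singularity of $H^\dagger$. Our counting argument shows that, for a passive center, $\det S$ has at most $N$ zeros in the band, counted with multiplicity. The passive centers of Section \ref{broadband} use all of them, in $N/2$ coincident pairs.

\section{Summary and discussion}
\label{summary}

We have extended the single-energy diode of Ref.~\cite{Li} to arbitrary finite sets of energies and to arbitrary windows inside the band, with matching lower bounds in both settings. No finite center is a perfect diode on an interval. For a fixed window, the least number of sites that achieves an error $\delta$ is $\Lambda^{-1}\ln(1/\delta)+O(1)$ for a passive center and $(2\Lambda)^{-1}\ln(1/\delta)+O(1)$ with gain. The factor of two originates outside the band, where passivity restricts the phase of the scattering matrix even though no wave propagates in the leads.

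Some questions remain open. For centers that are not one-way, we have not determined the exact constants in Eqs.~(\ref{mainpas}) and (\ref{mainall}). The error (\ref{delta}) measures the backward leakage by its amplitude, and we do not know the passive exponent when only the probability $|t_{\mathrm L}|^2$ is required to be below $\delta$. The exact optima for one-way centers do not depend on this choice. Finally, the lower bounds hold for any geometry, whereas the constructions for large $N$ may use hoppings beyond nearest neighbors.

\end{document}
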